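# A one-page proof of the Cowan–Ghoussoub regularity theorems for biharmonic eigenvalue problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cowan and Ghoussoub proved that the extremal solution of $\Delta^2u=\lambda f(u)$, with Navier boundary conditions on a general domain, is regular below explicit dimensions when $f(u)$ is $e^u$, $(1+u)^p$ or $(1-u)^{-p}$. We prove their three theorems together, in their full ranges, by one short argument. The observation is that a suitable sum $g(u)+c\,(-\Delta u)$ is a subsolution of a scalar second order equation. One power of this sum, used as a test function, gives the estimate.

## 1. Statement and background

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain, and let $\lambda>0$. Consider

$$
\Delta^2u=\lambda f(u)\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega. \tag{1}
$$

Here $f$ is one of the three functions below, with $p>1$. The table also defines a function $g$ and numbers $k,\gamma>0$.

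| $f(s)$ | $g(s)$ | $k$ | $\gamma$ | $1+\gamma$ |
|---|---|---|---|---|
| $e^s$ | $e^{s/2}$ | $\frac12$ | $1$ | $2$ |
| $(1+s)^p$ | $(1+s)^{(p+1)/2}$ | $\frac{p+1}2$ | $\frac{p-1}{p+1}$ | $\frac{2p}{p+1}$ |
| $(1-s)^{-p}$ | $(1-s)^{-(p-1)/2}$ | $\frac{p-1}2$ | $\frac{p+1}{p-1}$ | $\frac{2p}{p-1}$ |

In each case

$$
g(0)=1,\qquad g'=kg^\gamma,\qquad g''>0,\qquad f=g^{1+\gamma}. \tag{2}
$$

Put

$$
\beta=\sqrt{1+\gamma},\qquad T=\beta+\sqrt{\beta^2-\beta}.
$$

By a *solution* we mean a nonnegative $u\in C^4(\overline\Omega)$ satisfying (1), with $u<1$ in the third case. It is *semi-stable* if

$$
\int_\Omega\lambda f'(u)\,\psi^2\le\int_\Omega(\Delta\psi)^2\qquad\text{for all }\psi\in H^2(\Omega)\cap H^1_0(\Omega). \tag{3}
$$

We recall the standard definition of the extremal solution (see [BG, CDG] and [CG, §1.2]). The supremum $\lambda^*$ of the parameters for which (1) has a solution is positive and finite. For $0<\lambda<\lambda^*$ there is a minimal solution $u_\lambda$, which is semi-stable and increases with $\lambda$. The *extremal solution* is the pointwise limit $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$.

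**Theorem.** *Suppose that*

$$
N<2+\frac{4T}{\gamma}. \tag{4}
$$

*Then there is $C=C(\Omega,f)$ such that $f(u)\le C$ in $\Omega$ for every semi-stable solution $u$ of (1), $0<\lambda\le\lambda^*$. Consequently $u^*$ is bounded in the first two cases, and $\sup_\Omega u^*<1$ in the third.*

For the three rows of the table, (4) reads respectively

$$
N<2+4\sqrt2+4\sqrt{2-\sqrt2}\approx10.718,
$$

$$
\frac N4<\frac p{p-1}+\frac{p+1}{p-1}\Big(T-\frac12\Big),\qquad\qquad
\frac N4<\frac p{p+1}+\frac{p-1}{p+1}\Big(T-\frac12\Big).
$$

These are exactly the dimension conditions of Theorems 1, 2 and 3 of Cowan and Ghoussoub [CG]. Their Theorem 3 also assumes $p\ne3$, which is not needed here.

### Previous results and proofs

Cowan, Esposito and Ghoussoub [CEG] proved regularity in smaller ranges, for instance $N\le8$ for $e^u$. The proof in [CG] has four components:

- a second order stability inequality, obtained by differentiating the minimal branch in $\lambda$ (and found independently by Dupaigne, Farina and Sirakov [DFS]);
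- a pointwise lower bound for $-\Delta u$ from [CEG], modelled on Souplet's inequality [S];
- an integral estimate, carried out separately for each nonlinearity;
- three different regularity arguments, the last of which uses Hölder estimates and excludes $p=3$.

Larger ranges were later found by Dupaigne, Ghergu, Goubet and Warnault [DGGW] for $e^u$, by Hajlaoui, Harrabi and Ye [HHY] for $(1+u)^p$, and by Guo and Wei [GW] for $(1-u)^{-p}$. In our notation their common condition is

$$
N<2+\frac{4t}\gamma\quad\text{for some $t>1$ with}\quad t^4<(1+\gamma)(2t-1)(2t-1+\gamma). \tag{5}
$$

It covers $N\le12$ in the first two cases, and $N\le7$ for $(1-u)^{-2}$. Aghajani [A] extended these results to a class of nonlinearities containing all three families, including $p=3$. Lai [L] treated $(1-u)^{-p}$ for $N\le4$ and all $p>1$.

The shortest earlier proof we know is [DGGW, §4], for the exponential only. It uses the second order stability inequality, proved there by complex interpolation. It tests this inequality twice, once with a function of $u$ and once with a function of $-\Delta u$, couples the two estimates by Hölder inequalities, and concludes by elliptic regularity for (1).

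For powers, [HHY] needs in addition that $u^*\in H^2$, and regularity theory for a linear fourth order equation with an unbounded potential. To cover all three families, [A] uses the two test functions, the pointwise lower bound, an $L^1$ estimate from [CEG], and Serrin's boundedness theorem.

### What is new

The contribution is the proof. We reduce (1) to one scalar inequality $-\Delta z\le qz$, for a function $z$ that dominates $g(u)$ by its definition. This removes the need to compare $u$ with $-\Delta u$, either pointwise as in [CG], or in norm through a second test function as in [DGGW, HHY, A].

A bound for $z$ is also a bound for $f(u)$, whether or not $f$ is singular. So there is no fourth order regularity argument, no bootstrap, and no distinction of cases. The second order stability inequality is not quoted: we obtain it by inserting one eigenfunction in (3).

The estimate uses only textbook facts about the Dirichlet Laplacian: the maximum principle, the existence and $H^2$ regularity of a first eigenfunction, and the following bound. If $w\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$ and $-\Delta w\le h$, then

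$$
\max_{\overline\Omega}w\le C(\Omega,r)\,\|h\|_{L^r(\Omega)}\qquad\text{for }r>N/2. \tag{6}
$$

This is Hölder's inequality in Green's formula, since the Green function is at most $C|x-y|^{2-N}$ (with a logarithm when $N=2$).

## 2. Proof of the theorem

All integrals are over $\Omega$. Constants $C$ are independent of $u$ and of $\lambda\in(0,\lambda^*]$.

**Step 1. A scalar subsolution.** Put $b=\sqrt{k\lambda}\le\sqrt{k\lambda^*}$ and

$$
U=g(u),\qquad V=-\frac kb\,\Delta u,\qquad q=b\,U^\gamma .
$$

By (1) and (2),

$$
-\Delta U=qV-g''(u)|\nabla u|^2\le qV,\qquad\qquad -\Delta V=qU .
$$

We have $U\ge1$, and $V\ge0$ by the maximum principle. Adding, we find that $z=U+V$ satisfies

$$
-\Delta z\le qz,\qquad z\ge U\ge1,\qquad q\le bz^\gamma,\qquad z=1\ \text{ on }\partial\Omega. \tag{7}
$$

Since $f(u)=U^{1+\gamma}\le z^{1+\gamma}$, it suffices to bound $z$.

**Step 2. Semi-stability.** Let $\mu>0$ be the minimum of $\int|\nabla\varphi|^2\big/\int q\varphi^2$ over $H_0^1(\Omega)\setminus\{0\}$. A minimizer $\psi$ belongs to $H^2\cap H_0^1$ and solves $-\Delta\psi=\mu q\psi$. By (2), $\lambda f'(u)=\beta^2q^2$, so (3) gives

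$$
\beta^2\int q^2\psi^2\le\int(\Delta\psi)^2=\mu^2\int q^2\psi^2 .
$$

Hence $\mu\ge\beta$, that is,

$$
\beta\int q\varphi^2\le\int|\nabla\varphi|^2\qquad\text{for all }\varphi\in H_0^1(\Omega). \tag{8}
$$

**Step 3. One test function.** By (4) we can fix $t\in(1,T)$ with $N/2<1+2t/\gamma$. The quadratic $x^2-\beta(2x-1)$ is negative at $1$ and vanishes at $T$. Therefore

$$
\theta:=\frac{t^2}{\beta(2t-1)}<1 .
$$

Take $\varphi=z^t-1$ in (8), integrate by parts, and use (7):

$$
\int q\,(z^t-1)^2\le\frac{t^2}\beta\int z^{2t-2}|\nabla z|^2=\theta\int(z^{2t-1}-1)(-\Delta z)\le\theta\int qz^{2t}. \tag{9}
$$

Expanding the square gives $(1-\theta)\int qz^{2t}\le\int2qz^t$. Where $z^t\ge4/(1-\theta)$, we have $2qz^t\le\frac{1-\theta}2\,qz^{2t}$. Elsewhere $2qz^t\le2bz^{\gamma+t}\le C$. Hence

$$
\int qz^{2t}\le C. \tag{10}
$$

**Step 4. The maximum.** Fix $\delta\in(0,1)$ so small that $r:=1+(2t-\delta)/\gamma>N/2$. Let $M=\max_{\overline\Omega}z$, so that $1\le M<\infty$. By (7), $q^{r-1}\le b^{r-1}z^{2t-\delta}$. As $r>\delta$, this gives

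$$
(qz)^r\le b^{r-1}M^{r-\delta}\,qz^{2t}.
$$

Apply (6) to $w=z-1$ and use (10):

$$
M\le1+C\|qz\|_{L^r}\le1+CM^{1-\delta/r}.
$$

Thus $M\le C$, and so $f(u)\le C$. Applying this to $u_\lambda$ and letting $\lambda\uparrow\lambda^*$ gives the assertions about $u^*$. $\qquad\blacksquare$

**Sources of the ideas.** Subtracting the two relations in Step 1, instead of adding them, leads to the pointwise inequality of [S, CEG]. Inequality (8) is due to [CG, DFS]. It is an instance of the Löwner–Heinz monotonicity of the operator square root, and Step 2 adapts the familiar eigenvector proof of that fact for matrices. Step 3 is the classical second order test of Crandall and Rabinowitz [CR], applied to $z$. Concluding with a second order $L^\infty$ estimate appears in [A, Proposition 2.2], where it relies on the pointwise inequality.

## 3. Two complements

This section is not needed for the theorem. It shows that the same reduction recovers the later range (5), and also gives a range that does not use (8) at all.

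**Proposition.** *The conclusion of the theorem remains true if (4) is replaced by either of the following:*

*(a) condition (5);*

*(b) $N<4+4\beta/\gamma$.*

*Proof of (a).* We replace Step 3 by the two test functions of [DGGW]. Let $t$ be as in (5), put $m=2t-1+\gamma$, and let $\|\cdot\|$ be the norm of $L^{2t}(q\,dx)$. Taking $\varphi=V^t$ in (8) and using $-\Delta V=qU$ gives

$$
\beta\|V\|^{2t}\le\frac{t^2}{2t-1}\int qUV^{2t-1}\le\frac{t^2}{2t-1}\|U\|\,\|V\|^{2t-1}.
$$

So $\|V\|\le\frac{t^2}{\beta(2t-1)}\|U\|$.

Next, (2) gives $|\nabla U^t|^2=\frac{kt^2}{m}\nabla(U^m-1)\cdot\nabla u$, and $-k\Delta u=bV$. Taking $\varphi=U^t-1$ in (8) therefore gives

$$
\int q\,(U^t-1)^2\le\frac{t^2}{\beta m}\int qVU^{2t-1}\le\frac{t^2}{\beta m}\|V\|\,\|U\|^{2t-1}\le\frac{t^4}{\beta^2(2t-1)m}\int qU^{2t}.
$$

The last coefficient is less than $1$ by (5). Since $q=bU^\gamma$, the argument following (9) applies to $U$ and gives $\|U\|\le C$. Hence $\|z\|\le\|U\|+\|V\|\le C$. This is (10), and Step 4 applies unchanged.

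*Proof of (b).* Fix $t\in(1,\beta)$ with $N/2<2+2t/\gamma$. By (7) and the convexity of $s\mapsto s^t$, we have $-\Delta z^t\le tqz^t$. Let $\psi\in H^2\cap H_0^1$ solve $-\Delta\psi=tqz^t$. The maximum principle gives $0\le z^t-1\le\psi$, so (3) yields

$$
\int q^2(z^t-1)^2\le\int q^2\psi^2\le\frac{t^2}{\beta^2}\int q^2z^{2t}.
$$

The argument following (9), with $q^2$ in place of $q$, gives $\int q^2z^{2t}\le C$.

Choose $\delta\in(0,1)$ with $r:=2+(2t-\delta)/\gamma>N/2$. Then $(qz)^r\le b^{r-2}M^{r-\delta}q^2z^{2t}$, and we conclude as in Step 4. $\qquad\blacksquare$

For $f(u)=(1-u)^{-p}$, condition (b) is

$$
N<4+\frac{4\sqrt{2p(p-1)}}{p+1}.
$$

It contains Lai's range $N\le4$. It also contains cases with $N=5$ that lie outside (5). For example, $p=17/15$ gives $\gamma=16$, and (b) holds because $\sqrt{17}>4$. Condition (5) would require $t>12$ and $t^4<17(2t-1)(2t+15)$. This is impossible, since for $t>12$ the right side is less than $111t^2$.
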